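# An energy proof of stability for generic simple metrics from the hyperbolic Dirichlet-to-Neumann map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanov and Uhlmann proved that, near a generic simple metric, the hyperbolic Dirichlet-to-Neumann map determines the metric with Hölder stability. We give a short proof by integration by parts. One energy inequality and finite speed of propagation replace their whole reduction to boundary distances. Mukhometov's identity and Rellich's theorem replace the boundary rigidity theorem that they quote. We use no boundary determination, reflected waves or microlocal analysis. The proof also improves the estimate to a Lipschitz one.

## 1. Introduction

Let $M=\bar\Omega$, where $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain with smooth boundary. A metric $g$ on $M$ is *simple* if $\partial M$ is strictly convex and $\exp_x:\exp_x^{-1}(M)\to M$ is a diffeomorphism for every $x\in M$. Write $\rho_g$ for its distance function.

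For a symmetric 2-tensor $f$, let $I_gf(\gamma)=\int f(\dot\gamma,\dot\gamma)\,dt$, where $\gamma$ is a maximal unit speed geodesic. Let $d^s$ be the symmetrized covariant derivative. The set $\mathcal G^k$ consists of the simple $C^k$ metrics for which $I_g$ is *s-injective*: if $f\in L^2$ and $I_gf=0$, then $f=d^sv$ for some $v\in H^1_0$.

The Dirichlet-to-Neumann (DN) map is $\Lambda_g\varphi=\partial_\nu u|_{(0,T)\times\partial M}$, where $\nu$ is the outer unit normal and
$$(\partial_t^2-\Delta_g)u=0,\qquad u|_{t=0}=u_t|_{t=0}=0,\qquad u|_{(0,T)\times\partial M}=\varphi .$$
For two metrics $g_1,g_2$, put $\rho_i=\rho_{g_i}$ and
$$\delta=\|\Lambda_{g_1}-\Lambda_{g_2}\|_{H^1_0([0,\varepsilon]\times\partial M)\to L^2([0,T]\times\partial M)} .$$

**Theorem.** *Let $m\ge5(n+3)$ be an integer and let $k=m+n+4$. Let $g_0\in\mathcal G^k$, $A>0$ and $0<\varepsilon<T-\operatorname{diam}_{g_0}M$. There are $\varepsilon_0,C>0$ with the following property. If*
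$$\|g_i-g_0\|_{C(M)}<\varepsilon_0,\qquad \|g_i\|_{C^k(M)}\le A,\qquad i=1,2,$$
*then there is a $C^3$ diffeomorphism $\psi$ of $M$ with $\psi|_{\partial M}=\mathrm{Id}$ such that*
$$\|g_1-\psi_*g_2\|_{C^2(M)}\le C\delta^\mu\qquad\text{for all }0<\mu\le m/2 .$$

This contains [SU2, Theorem 1], which gives the estimate for some $k$ and some $\mu\in(0,1)$. As in the proof there, the a priori bound $A$ is fixed before $\varepsilon_0$ is chosen.

### Previous proofs

The proof in [SU2] has four stages.

1. It recovers the boundary jet of the metric stably, by induction on the terms of a geometric optics expansion.
2. It modifies the metrics so that they agree in a collar whose width depends on $\delta$.
3. It constructs incident and reflected beams of $\delta$-dependent width for both metrics, and deduces a Hölder bound for $\rho_1-\rho_2$ on $\partial M\times\partial M$.
4. It quotes [SU1, Theorem 5]: under the same hypotheses, for $\mu<1$ and $k$ large, $\|g_1-\psi_*g_2\|_{C^2}\le C\|\rho_1-\rho_2\|^\mu_{C(\partial M\times\partial M)}$. That theorem rests on a pseudodifferential parametrix for $I_g^*I_g$ and a second boundary determination.

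Montalto [Mo] extended this scheme to operators with lower order terms. Bao and Zhang [BZ], using Gaussian beams, observed that close DN maps have *equal* lens data. Stefanov, Uhlmann and Vasy [SUV] gave a short semiclassical proof of this. Both [BZ] and [SUV] construct reflected waves and assume that the metrics agree near $\partial M$, so they do not give the theorem.

### What is new

Section 3 replaces stages 1–3, which are the entire argument of [SU2]. It shows that $\rho_1(x,y)=\rho_2(x,y)$ for boundary points with $|x-y|>C\delta$. The metrics need not agree near the boundary. The proof uses one explicit, unreflected pulse for one of the two metrics. The idea of seeking exact equality is from [BZ, SUV].

A reader who accepts stage 4 obtains the original theorem at the end of Section 3. We do not use stage 4: Sections 4 and 5 prove what is needed directly from the definition of s-injectivity. Their ingredients are:

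- Mukhometov's identity [Mu, BG], whose use for tensors goes back to Pestov and Sharafutdinov [PS];
- the combination of such an identity with compactness, as in Sharafutdinov's finiteness theorem [Sh2];
- the solenoidal gauge of Croke, Dairbekov and Sharafutdinov [CDS];
- absorption of a quadratic error by interpolation, as in [SU1, Le].

The exponents $\mu\ge1$ are a by-product. Exponents above 1 are possible because $g\mapsto\Lambda_g$ is discontinuous in this operator norm; see [SUV].

Besides basic Riemannian geometry and calculus in Sobolev spaces, we use only textbook facts about linear PDE. These are regularity and finite speed of propagation for the wave equation, and the Fredholm alternative and regularity for strongly elliptic Dirichlet problems.

## 2. Conventions

Let $\mathcal U$ be a small ball about $g_0$ in $C^{m+1}(M)$, which we shrink finitely many times. Constants $c,C>0$ are uniform over $\mathcal U$. By Arzelà–Ascoli, taking $\varepsilon_0$ small makes $g_1,g_2$ as close to $g_0$ in $C^{k-1}$ as we wish. We may thus assume that $g_i\in\mathcal U$ and $\operatorname{diam}_{g_i}M+\varepsilon<T$.

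Simplicity is an open condition. Extend $g_0$ to a simple metric on a slightly larger smooth domain $M'$, whose boundary $\Sigma$ is disjoint from $M$. Extend nearby metrics $g$ by applying a fixed bounded linear extension operator to $g-g_0$. They are then simple on both $M$ and $M'$. By uniqueness of connecting geodesics, a geodesic of $M'$ meets $M$ in an interval, if at all.

Let $\gamma_{x,y}:[0,1]\to M'$ be the geodesic from $x$ to $y$. ODE theory and the implicit function theorem give the following.

**(G)** *For $3\le l\le k$ and $g$ near $g_0$ in $C^l$, the quantities $\gamma_{x,y}(t)$, $\dot\gamma_{x,y}(t)$ and $\rho_g(x,y)^2=|\dot\gamma_{x,y}|_g^2$ are $C^{l-1}$ functions of $(g,x,y,t)$.*

For $z\in\Sigma$ we use polar coordinates on $M$ centred at $z$. Thus $r=\rho_g(z,\cdot)$, and $\omega\in S^{n-1}$ is the initial direction of the geodesic from $z$. Write $dV_g=K\,dr\,d\omega$. The functions $r,\omega,K^{\pm1}$ are uniformly bounded in $C^{m-1}(M\times\Sigma)$ and depend continuously on $g$.

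Fix a smooth function $b$ that is positive in $\Omega$ and negative outside $M$, with $db\ne0$ on $\partial M$. We need a standard consequence of convexity (cf. [Sh1, §4.1]).

**Lemma 1.** *If $g\in\mathcal U$ and $\gamma:[0,\ell]\to M$ is a unit speed geodesic with $\ell>0$ and $\gamma(0)\in\partial M$, then $(b\circ\gamma)'(0)\ge c\ell$.*

*Proof.* Put $\beta=b\circ\gamma$. The quantities $\ell,\beta',\beta''$ are uniformly bounded. By strict convexity and compactness, there is $c_0>0$ such that $\beta''\le-c_0$ wherever $|\beta|,|\beta'|\le c_0$. If $\beta'(0)\ge c_0/2$, we are done. Otherwise $\beta''\le -c_0$ up to the time $t=\min(\ell,t_0)$, where $t_0>0$ is uniform. Then $0\le\beta(t)\le\beta'(0)t-c_0t^2/2$, so $\beta'(0)\ge c_0t/2\ge c\ell$. ∎

## 3. From the DN map to boundary distances

**Proposition 2.** *If $x,y\in\partial M$ and $\rho_1(x,y)\ne\rho_2(x,y)$, then $|x-y|\le C\delta$.*

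We send a pulse from $x$ to $y$ in the faster metric. It arrives before any wave of the slower metric can, and an energy inequality bounds its Neumann data from below.

*Proof.* By symmetry, assume that $\ell:=\rho_1(x,y)<\rho_2(x,y)$. Geometric objects refer to $g_1$ unless marked otherwise. Let $P=\partial_t^2-\Delta_{g_1}$.

**The energy inequality.** Let $w\in C^2([0,T]\times M)$ be real with zero initial data. Its energy $E=\frac12\int_M(w_t^2+|\nabla w|^2)$ satisfies
$$E'=\int_{\partial M}w_t\,\partial_\nu w+\int_Mw_t\,Pw\le\int_{\partial M}w_t\,\partial_\nu w+E+\tfrac12\int_M|Pw|^2 .$$
Multiply by $e^{-t}$, integrate, and use $E(T)\ge0$. This gives
$$-\int_0^T\!\!\int_{\partial M}e^{-t}\,w_t\,\partial_\nu w\le\tfrac12\|Pw\|^2_{L^2((0,T)\times M)}. \tag{1}$$

**The pulse.** Extend the geodesic from $x$ to $y$ backwards to a point $z\in\Sigma$, and take polar coordinates there. Let $\omega_0$ be the direction of this ray. By Lemma 1, the ray meets $\partial M$ only at $x$ and $y$. Put $\phi=r-r(x)+\varepsilon/2$.

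By Lemma 1 and continuity, there are $\kappa\in(0,\varepsilon/4)$ and neighbourhoods $U\ni x$, $V\ni y$ in $\partial M$ such that $\rho_2(U,V)>\ell+4\kappa$ and
$$\begin{aligned}|\phi-\varepsilon/2|&<\kappa, & -\partial_\nu r&\ge c\ell &&\text{on }U,\\ |\phi-\varepsilon/2-\ell|&<\kappa, & \partial_\nu r&\ge c\ell &&\text{on }V.\end{aligned}$$
Let $a=K^{-1/2}\chi(\omega)$, where $\chi$ is a real smooth bump function with $\chi(\omega_0)=1$. Take its support so small that $a|_{\partial M}$ is supported in $U\cup V$. Since $\operatorname{div}(a^2\nabla r)=K^{-1}\partial_r(Ka^2)=0$, we have
$$\Phi:=\int_Va^2\partial_\nu r=-\int_Ua^2\partial_\nu r>0,\qquad \|a\|_{L^2(U)}\|a\|_{L^2(V)}\le\frac{\Phi}{c\ell}. \tag{2}$$

Let $H$ run through a sequence of real functions in $C_c^\infty(-\kappa,\kappa)$ with $\|H'\|_{L^2}=1$ and $\|H\|_{L^2}\to0$. The notation $o(1)$ refers to this limit, with everything else fixed. Set
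$$v=a\,H(t-\phi).$$
Since $|\nabla\phi|=1$ and $2\partial_ra+a\Delta r=0$, we have $Pv=-(\Delta a)H(t-\phi)$. Thus $\|Pv\|_{L^2}=o(1)$.

Each ray on which $a\neq0$ enters $M$ through $U\cup V$, and $\phi$ increases along it. Hence $v=0$ in $M$ for $t\le\varepsilon/2-2\kappa$. The boundary trace of $v$ is $\varphi+\varphi_{\rm out}$, where

- $\varphi$ is supported in $\{|t-\varepsilon/2|<2\kappa\}\times U\subset(0,\varepsilon)\times U$;
- $\varphi_{\rm out}$ is supported in $Q:=\{|t-\varepsilon/2-\ell|<2\kappa\}\times V\subset(0,T)\times V$.

**The comparison.** By finite speed of propagation, the $g_2$-wave with Dirichlet data $\varphi$ vanishes where $t<\varepsilon/2-2\kappa+\rho_2(\cdot,U)$. This relatively open set contains $Q$, so $\Lambda_{g_2}\varphi=0$ on $Q$. Therefore
$$\|\Lambda_{g_1}\varphi\|_{L^2(Q)}\le\delta\|\varphi\|_{H^1}\le C\delta\|a\|_{L^2(U)}+o(1).$$

Let $u$ be the $g_1$-wave with Dirichlet data $\varphi$. It is $C^2$, since $\varphi$ is $C^{m-1}$ and vanishes near $t=0$. Apply (1) to $w=v-u$, whose boundary trace is $\varphi_{\rm out}$:
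$$-\int_Qe^{-t}v_t\,\partial_\nu v\le-\int_Qe^{-t}v_t\,\Lambda_{g_1}\varphi+o(1)\le C\delta\|a\|_{L^2(V)}\|a\|_{L^2(U)}+o(1).$$
Here $v_t=aH'$ and $\partial_\nu v=-a(\partial_\nu r)H'+(\partial_\nu a)H$, so the left side is at least $e^{-T}\Phi-o(1)$. In the limit, (2) gives $e^{-T}\Phi\le C\delta\Phi/\ell$. Hence $\ell\le C\delta$, and so $|x-y|\le C\delta$. ∎

In particular $|\rho_1-\rho_2|\le C\delta$ on $\partial M\times\partial M$, which is all that stage 4 requires. In fact,
$$D:=\|\rho_1^2-\rho_2^2\|_{C(\partial M\times\partial M)}\le C\delta^m. \tag{3}$$
To see this, fix $x$. By (G), the function $(\rho_1^2-\rho_2^2)(x,\cdot)$ is bounded in $C^m(\partial M)$. It vanishes on the open set $|x-y|>C\delta$. For small $\delta>0$, every boundary point is within $O(\delta)$ of that set, so Taylor's formula gives (3). For $\delta=0$, and for $\delta$ bounded below, (3) is immediate.

## 4. The linear estimate

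For a symmetric 2-tensor $f$ and $x,y\in\partial M$, put
$$R_gf(x,y)=\int_0^1f(\dot\gamma_{x,y},\dot\gamma_{x,y})\,dt .$$
This is $\rho_g(x,y)$ times the value of $I_gf$ on the same geodesic. By (G), $\|R_gf\|_{C^l}\le C\|f\|_{C^l}$ for $l\le m$.

**Proposition 3.** *If $\mathcal U$ is small enough, then for all $g\in\mathcal U$ and all real symmetric $f\in C^2(M)$ with $\operatorname{div}_gf=0$,*
$$\|f\|_{L^2}^2\le C\|f\|_{C^2}\|R_gf\|_{C^2(\partial M\times\partial M)} .$$

*Proof.* Write $h=R_gf$, and identify vectors with covectors using $g$. On $M\times\Sigma$ let $\theta=d_x\rho_g(x,z)$. By simplicity, $z\mapsto\theta(x,z)$ is a diffeomorphism from $\Sigma$ onto the unit sphere at $x$. Let $J\,dz$ be the pullback of the measure on that sphere, and put $d\sigma=J\,dz\,dV_g$. By (G), $\theta$ and $J^{\pm1}$ are uniformly bounded in $C^2$.

Let $\gamma(t)=\exp_x(-t\theta)$, and let $\tau(x,z)\ge0$ be its exit time from $M$. Define
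$$u(x,z)=\int_0^\tau f(\dot\gamma,\dot\gamma)\,dt,\qquad p=d_xu,\qquad F=\langle p,\theta\rangle .$$
Differentiating along the ray from $z$ gives $F=f(\theta,\theta)$. Also,
$$\|u\|_{L^2}\le C\|f\|_{L^2},\qquad \|f\|_{L^2}\le C\|F\|_{L^2}\le C\|p\|_{L^2}. \tag{4}$$
The first bound is Cauchy–Schwarz along rays. The second holds because a symmetric form is determined by its values $f(\theta,\theta)$ on the unit sphere.

**Step 1: boundary values.** The set $Z=\{(x,z):x\in\partial M,\ \langle\theta,\nu\rangle=0\}$ is closed and has measure zero in $\partial M\times\Sigma$. Off $Z$, the geodesic $\gamma$ exits transversally. This follows from Lemma 1 if $\tau>0$, and from the definition of $Z$ if $\tau=0$. Hence $\tau$ and $u$ are $C^2$ on $(M\times\Sigma)\setminus Z$.

For small $\eta\ge0$, let $M_\eta=\{b\ge\eta\}$, and let $d'$ denote the differential along $\partial M_\eta\times\Sigma$. The function $G(t,x,z)=b(\gamma(t))$ has $d'G=0$ at $t=0$. At $t=\tau$ we therefore have $|d'G|\le C\tau$, while $|\partial_tG|\ge c\tau$ by Lemma 1. Differentiating $G(\tau,x,z)=0$ gives $|d'\tau|\le C$ wherever $\tau>0$. In particular, $u$ and $d'u$ are bounded uniformly for $\eta>0$.

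Now take $\eta=0$ and work off $Z$. Where $\tau=0$, both $u$ and $d'u$ vanish. Where $\tau>0$, we have $u=h(x,y)/\tau$, with $y=\gamma(\tau)$ and $|d'y|\le C$. Since $h=O(|x-y|^2)$, both $h$ and $dh$ vanish on the diagonal. Thus $|h|\le C\tau^2\|h\|_{C^2}$ and $|dh|\le C\tau\|h\|_{C^2}$. It follows that
$$|u|+|d'u|\le C\|h\|_{C^2}\qquad\text{on }(\partial M\times\Sigma)\setminus Z. \tag{5}$$

**Step 2: Mukhometov's identity.** Regard $p$ and $\theta$ as 1-forms on $\Omega\times\Sigma$. Since $d_x^2=0$, each term of $dp$ and $d\theta$ contains one $dx$ and one $dz$. So $dp\wedge(d\theta)^{n-2}$ has full degree in $z$, and
$$d\big(p\wedge du\wedge(d\theta)^{n-2}\big)=p\wedge dp\wedge(d\theta)^{n-2}. \tag{6}$$

To evaluate the right side, fix $x$ and regard $p$ as a function of $\theta$ on the unit sphere $S$. Write $p=F\theta+q$, with $q$ tangent to $S$. At a given point, choose an orthonormal coframe with $e^n=\theta$, and coordinates $\zeta_i$ on $S$ with $\partial_i\theta=e^i$ for $i<n$. At that point,
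$$d\theta=\sum_{i<n}d\zeta_i\wedge e^i,\qquad dp=\sum_{i<n,\ j\le n}\partial_ip_j\,d\zeta_i\wedge e^j .$$
Orient $M\times\Sigma$ so that $d\sigma=\theta\wedge(d\theta)^{n-1}/(n-1)!$. The right side of (6) is then $(n-2)!\,d\sigma$ times
$$\sum_{i<n}(p_n\partial_ip_i-p_i\partial_ip_n)=F\big((n-1)F+\operatorname{div}_Sq\big)-\langle q,\nabla_SF-q\rangle .$$
Integration over $S$ turns $F\operatorname{div}_Sq$ into $-\langle q,\nabla_SF\rangle$. Moreover,
$$\langle q,\nabla_SF\rangle=2f(\theta,q)=2f(\theta,p)-2F^2,\qquad |q|^2=|p|^2-F^2.$$
For $\eta>0$, Stokes' theorem therefore gives
$$\int_{M_\eta\times\Sigma}\big(|p|^2+(n+2)F^2-4f(\theta,p)\big)\,d\sigma\le C\int_{\partial M_\eta\times\Sigma}|d'u|^2 .$$

Since $\operatorname{div}f=0$, for each fixed $z$ we have
$$Jf(\theta,p)=\operatorname{div}\big(uJf(\theta,\cdot)\big)-u\,\langle f,\nabla(J\theta)\rangle .$$
Put $W(x)=\int_\Sigma u\,\nabla(J\theta)\,dz$. The divergence theorem now gives
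$$\int_{M_\eta\times\Sigma}|p|^2d\sigma\le-4\int_{M_\eta}\langle f,W\rangle\,dV_g+C\int_{\partial M_\eta\times\Sigma}\big(|d'u|^2+|u||f|\big).$$
Let $\eta\to0$. By Step 1, dominated convergence applies on the right. Using (5) and $\|h\|_{C^2}\le C\|f\|_{C^2}$, we obtain
$$\|p\|_{L^2}^2\le C\,|(f,W)_{L^2(g)}|+C\|f\|_{C^2}\|h\|_{C^2}. \tag{7}$$
The definition of $W$ and (4) also give
$$\|W\|_{L^2}\le C\|f\|_{L^2},\qquad\|W\|_{H^1}\le C\big(\|f\|_{L^2}+\|p\|_{L^2}\big). \tag{8}$$

**Step 3: compactness.** Suppose that the proposition fails. Then there is a sequence of pairs $(g,f)$, whose index we suppress, with
$$g\to g_0\text{ in }C^{m+1},\qquad\operatorname{div}_gf=0,\qquad\|f\|_{L^2}=1,\qquad\|f\|_{C^2}\|h\|_{C^2}\to0 .$$
Since $\|f\|_{C^2}\ge c$, we have $\sup|I_gf|\le C\|h\|_{C^2}\to0$. Pass to a subsequence along which $f\rightharpoonup f_\infty$ weakly in $L^2$.

For $z\in\Sigma$ and $\chi\in C(S^{n-1})$, polar coordinates give
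$$\int\chi(\omega)\,I_gf(z,\omega)\,d\omega=\int_Mf(\nabla r,\nabla r)\,\chi(\omega)K^{-1}\,dV_g ,$$
where $I_gf=0$ on rays that miss $M$. The coefficients of $f$ on the right converge uniformly as $g\to g_0$. Hence $I_{g_0}f_\infty=0$ almost everywhere. By s-injectivity, $f_\infty=d^s_{g_0}v$ for some $v\in H^1_0$. Then
$$\|f_\infty\|^2_{L^2(g_0)}=\lim\,(f,d^s_gv)_{L^2(g)}=0,$$
because $\operatorname{div}_gf=0$. Thus $f\rightharpoonup0$.

By (7) and (8), $p$ is bounded in $L^2$, and so $W$ is bounded in $H^1(\Omega)$. Rellich's theorem gives $(f,W)_{L^2(g)}\to0$. Now (7) gives $\|p\|_{L^2}\to0$, which contradicts (4). ∎

## 5. Proof of the theorem

**The gauge.** Let $N=m+n+1=k-3$, so that $H^N\subset C^{m+1}$. Let $v$ be a small vector field in $H^{N+1}\cap H^1_0$. It extends to a $C^1$-small field on $\mathbb R^n$. The maps $\mathrm{Id}+tv$, $0\le t\le1$, are then diffeomorphisms of $\mathbb R^n$ that fix $\partial M$ pointwise, so they preserve $M$.

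Consider the map
$$(v,g_1,g_2)\mapsto\operatorname{div}_{g_1}\big((\mathrm{Id}+v)^*g_2\big),\qquad (H^{N+1}\cap H^1_0)\times C^{N+2}\times C^{N+2}\to H^{N-1}.$$
It is $C^1$ near $(0,g_0,g_0)$, by the product and composition rules in $H^N$ for $N>n/2$. It vanishes at that point, and its derivative in $v$ there is $L=2\operatorname{div}_{g_0}d^s_{g_0}$.

The operator $-L$ is strongly elliptic, with principal symbol $|\xi|^2\mathrm{Id}+\xi\otimes\xi$. If $Lv=0$ and $v|_{\partial M}=0$, integration by parts gives $d^sv=0$. Then $\langle v,\dot\gamma\rangle$ is constant along every geodesic and vanishes at its ends, so $v=0$. By the Fredholm alternative and elliptic regularity, $L:H^{N+1}\cap H^1_0\to H^{N-1}$ is an isomorphism.

For small $\varepsilon_0$, the implicit function theorem therefore provides a small $v$ such that $\psi=(\mathrm{Id}+v)^{-1}$ satisfies
$$\psi_*g_2\in\mathcal U,\qquad\operatorname{div}_{g_1}f=0,\qquad\text{where }f:=\psi_*g_2-g_1 .$$
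The diffeomorphism $\psi$ is $C^{m+2}$ and fixes $\partial M$. So $g_1+f$ has the same boundary distances as $g_2$.

**Linearization.** Put $\alpha=\|f\|_{C^3}$ and $h=R_{g_1}f$. We have $\rho_g(x,y)^2=\int_0^1g(\dot\gamma_{x,y},\dot\gamma_{x,y})\,dt$, and a geodesic is a critical point of this integral among curves with the same ends. Hence the derivative of $g\mapsto\rho_g^2$ is $R_g$. Taylor's formula and (G) with $l=3$ give
$$\|h\|_{C(\partial M\times\partial M)}\le D+C\alpha^2 .$$

**Interpolation.** Both $M$ and $\partial M\times\partial M$ have dimension less than $2n$. On either space,
$$\|\cdot\|_{C^3}\le C\|\cdot\|_{H^{n+3}}\le C\|\cdot\|_{L^2}^{4/5}\|\cdot\|_{H^{5(n+3)}}^{1/5}.$$
Both $f$ and $h$ are uniformly bounded in $C^m$, and $m\ge5(n+3)$. Proposition 3 thus yields
$$\alpha^{5/2}\le C\|f\|_{L^2}^2\le C\alpha\|h\|_{C^2}\le C\alpha\,(D+\alpha^2)^{4/5}.$$
If $\alpha^2>D$, this gives $\alpha^{5/2}\le C\alpha^{13/5}$, that is, $\alpha\ge c$. That is impossible once $\mathcal U$ is small enough. Hence $\alpha^2\le D$, and (3) gives
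$$\|g_1-\psi_*g_2\|_{C^3(M)}\le C\delta^{m/2}.$$
The left side is also uniformly bounded, and $\min(1,\delta^{m/2})\le\delta^\mu$ for $0<\mu\le m/2$. The theorem follows. ∎

## References

[BG] I. N. Bernstein and M. L. Gerver, *Conditions of distinguishability of metrics by hodographs*, Computational Seismology 13, Nauka, Moscow, 1980, 50–73.

[BZ] G. Bao and H. Zhang, *Sensitivity analysis of an inverse problem for the wave equation with caustics*, J. Amer. Math. Soc. 27 (2014), 953–981.

[CDS] C. Croke, N. Dairbekov and V. Sharafutdinov, *Local boundary rigidity of a compact Riemannian manifold with curvature bounded above*, Trans. Amer. Math. Soc. 352 (2000), 3937–3956.

[Le] T. Lefeuvre, *Local marked boundary rigidity under hyperbolic trapping assumptions*, arXiv:1804.02143.

[Mo] C. Montalto, *Stable determination of a simple metric, a covector field and a potential from the hyperbolic Dirichlet-to-Neumann map*, Comm. Partial Differential Equations 39 (2014), 120–145.

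[Mu] R. G. Mukhometov, *On a problem of reconstructing Riemannian metrics*, Sibirsk. Mat. Zh. 22 (1981), no. 3, 119–135.

[PS] L. Pestov and V. Sharafutdinov, *Integral geometry of tensor fields on a manifold of negative curvature*, Siberian Math. J. 29 (1988), 427–441.

[Sh1] V. Sharafutdinov, *Integral Geometry of Tensor Fields*, VSP, Utrecht, 1994.

[Sh2] V. Sharafutdinov, *Ray Transform on Riemannian Manifolds*, lecture notes, University of Washington, 1999.

[SU1] P. Stefanov and G. Uhlmann, *Boundary rigidity and stability for generic simple metrics*, J. Amer. Math. Soc. 18 (2005), 975–1003. Theorem numbers refer to arXiv:math/0408075.

[SU2] P. Stefanov and G. Uhlmann, *Stable determination of generic simple metrics from the hyperbolic Dirichlet-to-Neumann map*, Int. Math. Res. Not. 2005, no. 17, 1047–1061. Theorem numbers refer to arXiv:math/0410546.

[SUV] P. Stefanov, G. Uhlmann and A. Vasy, *On the stable recovery of a metric from the hyperbolic DN map with incomplete data*, arXiv:1505.02853.
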